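\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{{\bf x}}\newcommand{\y}{{\bf y}}\newcommand{\z}{{\bf z}}
\newcommand{\F}{{\bf F}}\newcommand{\f}{{\bf f}}\newcommand{\g}{{\bf g}}
\newcommand{\p}{{\bf p}}\newcommand{\w}{{\bf w}}\newcommand{\e}{{\bf e}}
\newcommand{\uu}{{\bf u}}\newcommand{\vv}{{\bf v}}\newcommand{\rr}{{\bf r}}
\newcommand{\bb}{{\bf b}}\newcommand{\dd}{{\bf d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Provable generalization and optimal accuracy in dynamics tuning with reservoir computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an equation-free method that keeps a dynamical system near a target attractor under unknown parameter changes, and we prove that its order of accuracy is optimal. We first show that a large random reservoir computer, trained on one trajectory with a randomly switched forcing, identifies every bounded perturbation, including state-dependent ones acting far from the training data. In $D$ dimensions, $D+1$ forcing levels are necessary and sufficient, and more levels give any order of accuracy in the time step $\Delta t$. We then obtain a tuning error of order $\Delta t^{1+s}$ for parameter drift of smoothness $s$. No sampled controller can improve this order in general, while the delayed feedback used previously is limited to order $\Delta t$ even for constant parameter changes. The results hold for entire vector fields, such as polynomial and trigonometric ones.
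\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A drift in parameters can carry a nonlinear system through a bifurcation and out of its intended regime. Remedies range from chaos control~\cite{ogy} to disturbance observers built on analytical or learned models~\cite{chen,zhu}. Ravishankar, Restrepo, and Skardal~\cite{source} recently proposed an equation-free remedy, called {\it dynamics tuning}, that builds on Refs.~\cite{skardal,restrepo}. A reservoir computer~\cite{jaeger} learns to infer a known forcing from the response of the system, and its output is then fed back through a delayed variable. The same kind of identification has since been applied to power grids~\cite{grid}. The support for this approach is numerical and experimental. Ref.~\cite{source} leaves open why training on a simple external forcing should carry over to state-dependent perturbations, and Ref.~\cite{restrepo} leaves open which training functions are adequate.

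The theory of reservoir computing does not answer these questions. Approximation theorems show that a good readout exists~\cite{grigoryeva,gonon}. Guarantees for the readout that training actually selects concern inputs with the statistics of the training data~\cite{hart}, and recent observer-theoretic analyses concern signals from a fixed generator~\cite{kkl,imp}. Dynamics tuning presents the reservoir with inputs from a different vector field, and these inputs depend on the reservoir's own output. It therefore calls for an error bound that is uniform over inputs.

In this paper we prove such a bound and use it to construct a tuning scheme of optimal order. Several ingredients are borrowed. Extrapolating delayed disturbance estimates is known to give errors of order $\Delta t^2$ and $\Delta t^3$ in sliding-mode control of linear plants with a known model~\cite{su,nguyen}, and moving an error into a high-order difference is the principle of sigma-delta modulation~\cite{daubechies}. The link between the number of input levels and the identifiable polynomial degree is classical for Volterra filters~\cite{nowak}. We also extract monomials from an activation function as in Ref.~\cite{leshno}, and extrapolate analytic functions from samples in the spirit of Ref.~\cite{demanet}. To our knowledge, the uniform bound for a trained reservoir and the resulting model-free guarantee for the closed loop are new.

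Section~\ref{sec2} sets up the problem and the method. Section~\ref{sec3} contains the error bounds, the lower bounds, and their consequences for the systems of Ref.~\cite{source}. Section~\ref{sec4} discusses the limitations.

\section{Statement of the Problem}\label{sec2}

\subsection{Dynamics Tuning}

The state $\x\in\mathbb{R}^D$ obeys
\begin{align}
\frac{d\x}{dt}=\F(\x,\p(t))-\vv^j,\qquad t_j\le t<t_{j+1},\label{plant}
\end{align}
where $t_j=jh$ and $h=\Delta t$. The control $\vv^j$ is computed from the samples $\x^i=\x(t_i)$ with $i\le j$. The desired dynamics is $\F_0=\F(\cdot,\p_0)$, and the perturbation is $\g(\x,t)=\F(\x,\p(t))-\F_0(\x)$. The controller knows none of $\F$, $\p_0$, and $\p(t)$.

We assume that $\F$ is smooth and that $\F_0$ is {\it entire}, i.e., its Taylor series converges on all of $\mathbb{C}^D$. The drift is of class $C^s$ for some $s>0$. Writing $s=l+s'$ with $l$ an integer and $0<s'\le1$, this means that $\p$ and its first $l$ derivatives are bounded and that the last of these is H\"older continuous with exponent $s'$. The difference $\p-\p_0$ need not be small.

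The target $\mathcal A$ is a compact, asymptotically stable invariant set of $\F_0$ that is the $\omega$-limit set of one of its points, and $\x(0)$ lies in its basin. We measure the error by the long-time form of the Hausdorff distance used in Ref.~\cite{source},
\begin{align}
H=\max\Big\{&\limsup_{j\to\infty}\dist(\x^j,\mathcal A),\nonumber\\
&\sup_{\z\in\mathcal A}\liminf_{j\to\infty}\|\x^j-\z\|\Big\}.
\end{align}
This error depends in part on how the target itself responds to a weak force,
\begin{align}
\frac{d\y}{dt}=\F_0(\y)+\e(t).\label{weak}
\end{align}
By asymptotic stability, there is $\sigma_0>0$ such that solutions that start near $\x(0)$ and have $\|\e\|\le\sigma_0$ remain in a compact subset $U$ of the basin. Let $\Omega(\sigma)$ be the supremum of $\limsup_{t\to\infty}\dist(\y(t),\mathcal A)$ over those with $\|\e\|\le\sigma$. Then $\Omega(\sigma)\to0$ as $\sigma\to0$. Moreover, $\Omega(\sigma)=O(\sigma)$ if $\mathcal A$ is {\it exponentially attracting}, meaning that nearby unforced solutions satisfy $\dist(\y(t),\mathcal A)\le Ce^{-ct}\dist(\y(0),\mathcal A)$. These standard facts follow from Gronwall's inequality applied on successive intervals of a fixed, large length.

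Throughout, $h$ is sufficiently small, $B_R$ is the closed ball of radius $R$ about the origin of $\mathbb{R}^D$, and vector and matrix norms are Euclidean and Frobenius unless marked. The constants $c$ and $C$ never depend on $h$, $j$, or the reservoir size. All real trajectories below stay in $B_{R+1}$ for a fixed $R$. For real arguments we may therefore cut $\F$ off outside this ball and outside a ball containing the parameters, so that $\F$ and all its derivatives are bounded.

We next define the quantity that the reservoir should compute. Given $\x$, $\x'$, and a continuous parameter path $\pi$ on $[0,1]$, consider
\begin{align}
\xi(t)={}&(1-t)\x+t\x'\nonumber\\
&+h\int_0^t\F(\xi,\pi)\,dt'-ht\int_0^1\F(\xi,\pi)\,dt'.\label{bvp}
\end{align}
The right-hand side is a contraction in $\xi\in C([0,1])$ with constant $O(h)$. By the implicit function theorem, $\bar\F(\x,\x';\pi)=\int_0^1\F(\xi,\pi)\,dt$ is smooth in all its arguments, and its derivatives of each order are bounded uniformly in $h$. Differentiating Eq.~(\ref{bvp}) shows that $(\x'-\x)/h-\bar\F$ is the unique constant force that carries $\x$ to $\x'$ in one step. For the original system this {\it effective force} is
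\begin{align}
\Psi(\x,\x')=\frac{\x'-\x}{h}-\bar\F(\x,\x';\p_0).\label{psi}
\end{align}
Along a solution of $\dot\x=\F_0+\g$ with bounded $\g$, the effective force equals the average of $\g$ over the step, up to $O(h)$. This holds whatever the origin of $\g$.

\subsection{Reservoir Computer Implementation}

We call a finite set $\mathcal F\subset\mathbb{R}^D$ a set of {\it levels of order} $m\ge1$ if no nonzero polynomial of degree at most $m$ vanishes on it. The $D+1$ vertices of a simplex have order one. The $\binom{D+m}{m}$ points of a simplex whose barycentric coordinates are multiples of $1/m$ have order $m$.

During training, the original system is forced for $N$ steps, with a constant $\f^j\in\mathcal F$ acting on step $j$. At each step the level is redrawn uniformly from $\mathcal F$ with probability $h$, and is kept otherwise. The training function is thus a square wave whose plateaus have random lengths of order one. We assume that every such forcing keeps the training trajectory $\hat\x$ in a fixed ball $B_{R_0}$. This is the case if $\hat\x$ starts in the basin of $\mathcal A$ and the levels are small.

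The reservoir has $M$ units and evolves as
\begin{align}
\rr^j=\tanh(A\rr^{j-1}+W_{\rm in}\x^j+{\bf 1}),\quad \uu^j=W_{\rm out}\rr^j,\label{res}
\end{align}
from any $\rr^{-1}\in[-1,1]^M$. As in Ref.~\cite{source}, all matrix entries are drawn independently. Those of $W_{\rm in}$ are uniform on $[-0.01,0.01]$, and those of $A$ are nonzero with probability $6/M$ and then uniform on $[-1,1]$. Each row of $A$ whose absolute sum exceeds a fixed $\rho\in(0,1)$ is rescaled to have absolute sum $\rho$. With $\hat\x^j$ as input, $W_{\rm out}$ minimizes
\begin{align}
\sum_{j=1}^{N}\|W\rr^j-\f^{j-1}\|^2+\lambda\|W\|^2.\label{ridge}
\end{align}
This differs from Ref.~\cite{source} in three ways: the switching is random, $A$ is normalized by rows rather than by its spectral radius, and the target is the force on the step just completed.

In place of delayed feedback, we extrapolate the estimated perturbation with a polynomial of degree $k-1$:
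\begin{align}
\hat\g^j&=\uu^{j+1}+\vv^j,\label{ghat}\\
\vv^j&=\sum_{i=1}^k(-1)^{i+1}\binom ki\hat\g^{j-i}-\bm\chi^j.\label{control}
\end{align}
We set $\vv^j=0$ for $j<L+k$, where $L=O(\log(1/h))$ is given below. The optional dither $\bm\chi^j$ is drawn uniformly from $B_\sigma$, independently of everything else. It prevents the controlled orbit from settling on a small part of a chaotic target.

\section{Analytical Results}\label{sec3}

\subsection{Identification of arbitrary perturbations}

Our first result says that the trained reservoir computes the effective force along every path of bounded size and speed.

\begin{theorem}\label{thm1}
Let $\mathcal F$ have order $m$, and fix $R,V>0$ and $0<\kappa<1$. For every sufficiently large $q$ there is $q'$ with the following property. Take
\begin{align*}
N=\lceil h^{-2D-2m-4}\rceil,\quad M\ge h^{-q'},\quad\lambda=Mh^q,
\end{align*}
and $L=\lceil q\log h/\log\rho\rceil$. Then, with probability at least $1-e^{-c/h}$ over the reservoir and the training function,
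\begin{align}
\|\uu^j-\Psi(\x^{j-1},\x^j)\|\le h^{m-\kappa}\label{uniform}
\end{align}
simultaneously for all $j\ge L$ and all inputs $\x^0,\dots,\x^j\in B_R$ with $\|\x^{i}-\x^{i-1}\|\le Vh$.
\end{theorem}

Since $R$ and $V$ are arbitrary, the perturbation may be much stronger than the training function, and it may move the system far from the states seen in training.

Two examples show why conditions on the training function are needed. First, suppose that the levels lie in a hyperplane ${\bf n}\cdot\f=b$ with $\|{\bf n}\|=1$, as any $D$ levels do. The stable systems $\F_0=-\x$ and $\F_0=-\x-({\bf n}\cdot\x-b){\bf n}$ give identical records when started on ${\bf n}\cdot\x=b$. Second, under the sinusoidal forcing $\f=(\cos t-\sin t,\cos t+\sin t)$, both $\F_0=-\x$ and $\F_0=-(1+\|\x\|^2)\x/2$ have the solution $(\cos t,\sin t)$. In each pair, different forces are needed to hold the state at a generic point, so no method can identify those forces from the record.

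The proof uses three lemmas. We may assume $R\ge R_0+1$. The first lemma provides an accurate readout of nearly minimal size.

\begin{lemma}\label{lem1}
For every $q_1\ge1$ there is $q'$ such that, for $M\ge h^{-q'}$ and with probability at least $1-e^{-c/h}$, some matrix $W_*$ satisfies $\sqrt M\|W_*\|\le Ch^{-1-\kappa}$ and
\begin{align*}
\|W_*\rr^j-\Psi(\x^{j-1},\x^j)\|\le h^{q_1}
\end{align*}
for all $j\ge1$ and all inputs in $B_R$.
\end{lemma}

\begin{proof}
We treat one output component at a time. Iterate Eq.~(\ref{bvp}) for $\F_0$ a fixed, large number of times, starting from the straight segment. Substitution in Eq.~(\ref{psi}) gives an entire function
\begin{align*}
\Theta(\x,\x')=\sum_{\mu,\mu'}\Theta_{\mu\mu'}\x^\mu\x'^{\mu'}
\end{align*}
that differs from $h\Psi$ by $O(h^{q_1+2})$ on $B_R\times B_R$. It is bounded on each complex ball uniformly in $h$.

Let $S(z)=\tanh(1+z)$. Suppose that a unit has a single incoming link, of weight $a$, from a unit that has no incoming links. Let $\bb'$ and $\bb$ be the input weights of the receiving and sending units. For $j\ge1$ the state of the receiving unit is exactly $\phi_\theta(\x^{j-1},\x^j)$, where $\theta=(a,\bb,\bb')$ and
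\begin{align}
\phi_\theta(\x,\x')&=S\big(\bb'\cdot\x'+aS(\bb\cdot\x)\big).
\end{align}
We use only such units, with $\theta$ in the cube $Q=[-b_0,b_0]^d$, where $b_0=\min(\rho,0.01)$ and $d=2D+1$.

{\it Step 1: Taylor coefficients.} The coefficient of $a^l$ in $\phi_\theta$ is $S(\bb\cdot\x)^lS^{(l)}(\bb'\cdot\x')/l!$. Hence the coefficient of $a^l\bb^\mu\bb'^{\mu'}$ is $\x^\mu\x'^{\mu'}$ times a positive integer times
\begin{align}
\big([z^{|\mu|}]S^l\big)\big([z^{|\mu'|}]S^{(l)}/l!\big),\label{coef}
\end{align}
where $[z^n]$ extracts a Taylor coefficient at zero. We claim that, for some $l\in\{1,2,3\}$, this product has modulus at least $C^{-1-|\mu|-|\mu'|}$.

Each factor is a nonzero rational polynomial in the transcendental number $\tanh1$, so it is nonzero. This handles factors of bounded order. The poles of $S$ nearest the origin are $-1\pm i\pi/2=\varrho e^{\pm i\varphi}$, and they are simple with residue one. Subtracting the principal parts gives, as $n\to\infty$,
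\begin{align*}
[z^n]S^l=\frac{2(-1)^l}{\varrho^{n+l}}\binom{n+l-1}{l-1}\big[\cos((n+l)\varphi)+o(1)\big].
\end{align*}
Also $[z^n]S^{(l)}/l!=\binom{n+l}{l}[z^{n+l}]S$, which involves $\cos((n+l+1)\varphi)$. Since $\sin\varphi$ and $\sin2\varphi$ are nonzero, at most one of any three consecutive numbers $|\cos(n\varphi)|$ lies below a fixed $c>0$. Each factor in Eq.~(\ref{coef}) thus excludes at most one $l$, and the claim follows.

For a function of $\theta$ analytic near zero, take its coefficient of $a^l\bb^\mu\bb'^{\mu'}$, with $l$ as just chosen. Let $\Lambda$ be the linear combination of these coefficients that gives $\Lambda[\phi_\theta(\x,\x')]=\Theta(\x,\x')$ term by term. The $\Theta_{\mu\mu'}$ decay faster than any exponential, and by the claim so do the weights in $\Lambda$. Cauchy's estimates then give, for every $\epsilon>0$,
\begin{align}
|\Lambda[\psi]|\le C_\epsilon\sup\{|\psi(\theta)|:\theta\in\mathbb{C}^d,\ |\theta_i|\le\epsilon\}.\label{functional}
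\end{align}

{\it Step 2: an integral representation.} Let $P_\nu$ be the orthonormal product Legendre polynomials on $Q$. The Legendre polynomial of degree $n$ on $[-1,1]$ has modulus at most $(|z|+\sqrt{1+|z|^2})^n\le e^{n|z|}$ at $z\in\mathbb{C}$. For every $\epsilon>0$ we therefore have $|P_\nu|\le C_\epsilon e^{\epsilon|\nu|}$ on a small polydisc about zero, and $|\Lambda[P_\nu]|\le C_\epsilon e^{\epsilon|\nu|}$.

For $\x,\x'\in B_R$, the function $\phi_\theta$ is analytic and bounded on a fixed complex neighborhood of $Q$, so its Legendre coefficients are at most $Ce^{-c|\nu|}$. Taking $\epsilon\le c/4$, we may apply $\Lambda$ to the Legendre series term by term. With $K=\sum_{|\nu|\le n}\Lambda[P_\nu]P_\nu$ we obtain
\begin{align*}
\Big|\Theta-\int_QK\phi_\theta\,d\theta\Big|\le Ce^{-cn/2},\quad
\|K\|_{L^2}\le C_\epsilon n^{d/2}e^{\epsilon n}.
\end{align*}
Choose $n=O(\log(1/h))$ so that the first bound is $O(h^{q_1+2})$. Then choose $\epsilon$ so that the second is $O(h^{-\kappa})$.

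{\it Step 3: the random reservoir.} Divide $Q$ into equal cubes of side $\delta$ comparable to $h^{q_1+3}$, and fix one cube. Split the units into two halves. In the first half, the number of units with a zero row of $A$ and with input weights in the required range of $\bb$ is binomial, with mean at least $cM\delta^D$. Suppose that this number is at least half its mean. Then each unit in the second half independently has the form $\phi_\theta$, with $\theta$ in the cube, with probability at least $c\delta^d$. Row normalization leaves these units unchanged.

By Chernoff's inequality and a union bound, every cube receives at least $cM\delta^d$ units, except with probability $C\delta^{-d}e^{-cM\delta^d}$. We take $q'=d(q_1+3)+1$. Divide the weight $h^{-1}\int_{\rm cube}K\,d\theta$ equally among the units of each cube, and give all other units weight zero. The Cauchy--Schwarz inequality gives $\sqrt M\|W_*\|\le Ch^{-1}\|K\|_{L^2}$. Since $\phi_\theta$ is Lipschitz in $\theta$, replacing the integral by this sum costs $O(\delta h^{-1-\kappa})$. The total error is $O(h^{q_1+1})$.
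\end{proof}

The second lemma describes what the training record contains. Fix affinely independent levels $\f_0,\dots,\f_D$. A {\it pattern} is a sequence of $L$ levels of which at most $m$ differ from $\f_0$.

\begin{lemma}\label{lem2}
There is $r>0$, independent of $h$ and $q$, such that with probability at least $1-e^{-c/h}$ some ball $B\subset B_R$ of radius $r$ has the following property. For every $\y\in B$, every pattern occurs in training starting from a state within $Ch^{1/2}$ of $\y$.
\end{lemma}

\begin{proof}
Let $\f$ be a point of the simplex spanned by $\f_0,\dots,\f_D$. Starting from $\x\in B_{R_0}$, apply these levels in order for a total time $t_*\le1/2$, divided according to the barycentric coordinates of $\f$. The endpoint is $\x+t_*[\F_0(\x)+\f+{\bf R}(\f)]$, where ${\bf R}$ is continuous and $O(t_*)$. The simplex contains a ball of some radius $2r_1$. Fix $t_*$ so small that $\|{\bf R}\|\le r_1$ and the endpoint lies in $B_R$. For $\f'$ in the concentric ball of radius $r_1$, Brouwer's theorem gives a fixed point of $\f\mapsto\f'-{\bf R}(\f)$. The endpoints therefore cover a ball $B(\x)$ of radius $r=t_*r_1$.

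Partition $B_{R_0}$ into $O(h^{-D/2})$ cells of diameter at most $h^{1/2}$. In each cell pick a point $\x$, and pick an $h^{1/2}$-net of $B(\x)$ with $O(h^{-D/2})$ points. Divide the training into blocks of $\lfloor t_*/h\rfloor+L$ steps, each lasting at most one time unit.

To each triple of a cell, a net point, and a pattern we assign a signal on one block. It consists of the steering signal above, with its switching times rounded to the grid, followed by the pattern. From anywhere in the cell, this signal starts the pattern within $Ch^{1/2}$ of the net point. It has at most $D+2m+2$ changes of level, so its probability given the past is at least $ch^{D+2m+2}$.

The probability that at least $h^{-D-2m-3}$ blocks start in the cell and none carries this signal is thus at most $e^{-c/h}$. The number of triples is polynomial in $1/h$, so a union bound applies. Finally, there are at least $ch^{-2D-2m-3}$ blocks, so by the pigeonhole principle some cell does start that many.
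\end{proof}

The third lemma carries information from this ball to all of $B_R$.

\begin{lemma}\label{lem3}
Let $\psi$ be analytic and bounded by one within distance $\beta$ of $B_R$ in $\mathbb{C}^D$, and real at real points. Suppose that every point of a ball $B\subset B_R$ of radius $r$ is within $Ch^{1/2}$ of a real point where $|\psi|\le\epsilon$. Then $|\psi|\le C(\epsilon+2^{-n})^\gamma$ on $B_R$, where $n=\lfloor h^{-1/5}\rfloor$ and $\gamma\in(0,1)$ depends only on $R$, $r$, and $\beta$.
\end{lemma}

\begin{proof}
Shrinking $B$, we may assume $r\le\beta/2$. The Taylor polynomial $P$ of degree $n$ about the center $\y$ of $B$ then differs from $\psi$ by at most $2^{-n}$ on $B$. Each point of $B$ is within $2Ch^{1/2}$ of a sample point inside $B$. The Markov--Kellogg inequality $\max_B\|\operatorname{grad}P\|\le(n^2/r)\max_B|P|$ gives
\begin{align*}
\max_B|P|\le\epsilon+2^{-n}+O(h^{1/10})\max_B|P|.
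\end{align*}
Hence $|\psi|\le3(\epsilon+2^{-n})$ on $B$.

For $\x\in B_R$, the function $t\mapsto\psi(\y+t(\x-\y))$ is analytic and bounded by one within distance $\beta/(2R)$ of $[0,1]$. It obeys the last bound on the segment $[0,r/(2R)]$. The two-constants theorem~\cite{ransford} gives the claim at $t=1$, with $\gamma$ the harmonic measure of that segment seen from $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
{\it Step 1: the trained readout.} Apply Lemma~\ref{lem1} with $q_1$ such that $Nh^{2q_1}\le h^q$. Since $\Psi(\hat\x^{j-1},\hat\x^j)=\f^{j-1}$, the cost (\ref{ridge}) of $W_*$ is at most $Ch^{q-2-2\kappa}$. So is the cost of the minimizer, and therefore
\begin{align}
\sqrt M\|W_{\rm out}\|\le Ch^{-1-\kappa},\quad\|\uu^j-\f^{j-1}\|\le h^{q/2-2}\label{trained}
\end{align}
at every training step.

{\it Step 2: the error is analytic.} Let $\rr_L$ be the state obtained from Eq.~(\ref{res}) by starting at zero and using only the last $L+1$ inputs. The update contracts the maximum norm by $\rho$. By Eq.~(\ref{trained}), replacing $\rr^j$ by $\rr_L$ changes the output by at most $h^{-2}\rho^L\le h^{q-2}$.

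For $|{\rm Im}\,z|\le y_0\le\pi/4$ we have $|\tanh z|\le1$ and $|{\rm Im}\tanh z|\le\tan y_0$. Choose $y_0$ and $0<\beta\le1/2$ with $\rho\tan y_0+0.02\sqrt D\beta\le y_0$. By induction on the steps, $\rr_L$ is analytic, with entries bounded by one, when all inputs have imaginary parts of norm below $2\beta$.

Drive the original system from $\z$ with a force history $\zeta=(\zeta_1,\dots,\zeta_L)$, feed the resulting $L+1$ samples to $\rr_L$, and define the error
\begin{align}
\mathcal E(\z,\zeta)=W_{\rm out}\rr_L-\zeta_L.
\end{align}
Allow complex arguments with $\dist(\z,B_R)<\beta$ and $\|\zeta_l\|<Z=\beta/(2Lh)$. The solution moves by at most $\beta/2+O(Lh)<\beta$. Thus $\mathcal E$ is analytic on this domain, and $\|\mathcal E\|\le Ch^{-1-\kappa}\le h^{-2}$.

{\it Step 3: extension to all states.} Let $\omega$ be a pattern. At the starting states supplied by Lemma~\ref{lem2}, Steps 1 and 2 give $h^2\|\mathcal E(\z,\omega)\|\le2h^{q/2}$. Apply Lemma~\ref{lem3} to each component of $h^2\mathcal E(\cdot,\omega)$. Since $\gamma$ does not depend on $q$, we may require $q\ge2(m+2)/\gamma$, and we obtain
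\begin{align}
\|\mathcal E(\z,\omega)\|\le Ch^m\quad\text{for all }\z\in B_R.\label{patterns}
\end{align}

{\it Step 4: extension to all forces.} Fix $\z\in B_R$ and a constant $G$ larger than both $V+\sup\|\F\|$ and the norms of the levels. Let $\Pi(\zeta)$ be the Taylor polynomial of degree $m$ of $\mathcal E(\z,\cdot)$ at zero. For $\max_l\|\zeta_l\|\le G$, Cauchy's estimate for $t\mapsto\mathcal E(\z,t\zeta)$ gives
\begin{align}
\|\mathcal E-\Pi\|\le Ch^{-1-\kappa}(G/Z)^{m+1}\le Ch^{m-\kappa}L^{m+1}.\label{taylor}
\end{align}
By Eq.~(\ref{patterns}), $\Pi$ obeys the same bound at every pattern.

For a set $I$ of time slots, let $\zeta^I$ equal $\zeta$ on $I$ and $\f_0$ elsewhere. When $\Pi$ is expanded in the variables $\zeta_l-\f_0$, each monomial involves at most $m$ slots. Inclusion--exclusion therefore gives
\begin{align*}
\Pi(\zeta)=\sum_{|J|\le m}\ \sum_{I\subseteq J}(-1)^{|J|-|I|}\,\Pi(\zeta^I).
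\end{align*}
Because $\mathcal F$ has order $m$, the maximum over $\mathcal F$ is a norm on polynomials of degree at most $m$ in $D$ variables, and it is equivalent to the maximum over $B_G$. Using this in each slot of $I$ bounds $\Pi(\zeta^I)$ by $C$ times the maximum of $\|\Pi\|$ over patterns. The sum has $O(L^m)$ terms. Together with Eq.~(\ref{taylor}), this gives $\|\mathcal E(\z,\zeta)\|\le Ch^{m-\kappa}L^{2m+1}$ for all histories in $B_G$.

The last $L+1$ samples of any input allowed in the theorem are generated from $\z=\x^{j-L}$ by their effective forces, and these lie in $B_G$. Adding the truncation error $h^{q-2}\le h^m$, and running the argument with $\kappa/2$ in place of $\kappa$ to absorb the logarithms, proves Eq.~(\ref{uniform}).
\end{proof}

\subsection{Accuracy of the tuned dynamics}

We now close the loop. Because Eq.~(\ref{uniform}) holds for all inputs at once, it remains valid under feedback and for all time.

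\begin{theorem}\label{thm2}
Let $\p$ be of class $C^s$, let $k\ge\lceil s\rceil+1$, and let $0\le\sigma\le\sigma_0/2$. Suppose that Eq.~(\ref{uniform}) holds for sufficiently large fixed $R$ and $V$, and put
\begin{align}
E=h^{1+s}+h^{m-\kappa}.
\end{align}
Under the control (\ref{ghat})--(\ref{control}), with $j_0=L+k(k+1)$:

(a) For all $j\ge j_0$,
\begin{align*}
\|\hat\g^j-\g(\x^j,t_j)\|\le C(h^{\min(s,1)}+h^{m-\kappa}).
\end{align*}

(b) There is a solution of Eq.~(\ref{weak}) with $\|\e\|\le C(E+\sigma)$ such that $\|\x^j-\y(t_j)\|\le C(E+\sigma)$ for all $j\ge j_0$.

(c) There is $C_1$ such that, if $\sigma\ge C_1E$, then $H\le\Omega(2\sigma)+\sigma$ almost surely.

The constants are independent of $\sigma$ and depend on $\p$ only through a bound on its $C^s$ norm.
\end{theorem}

In particular, take $m>1+s$, $\kappa$ small, and $\sigma=C_1E$. For every exponentially attracting target, whether stationary, periodic, or chaotic,
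\begin{align}
H=O(\Delta t^{1+s}).\label{rate}
\end{align}
A constant parameter change is of class $C^s$ for every $s$, so it can be compensated to any order in $\Delta t$.

\begin{proof}
Take $R$ with $U\subset B_{R-1}$. We argue up to the first sample outside $B_R$, and then show that there is no such sample. Define
\begin{align*}
\Gamma(\x,\x',t)&=\bar\F(\x,\x';\p(t+h\,\cdot))-\bar\F(\x,\x';\p_0),\\
\g^j&=\Gamma(\x^j,\x^{j+1},t_j),\qquad\w^j=\Psi(\x^j,\x^{j+1}).
\end{align*}
Equations~(\ref{plant}) and (\ref{psi}) give $\w^j=\g^j-\vv^j$ exactly.

Let $F_*=\sup\|\F\|$ and $V=F_*+2^k(2F_*+1)+\sigma_0$. If the speed has so far been at most $V$, Eq.~(\ref{uniform}) gives
\begin{align}
\|\hat\g^i-\g^i\|\le h^{m-\kappa}\qquad(i\ge L)\label{gerr}
\end{align}
for the completed steps. Since $\|\g^i\|\le2F_*$, the next control has norm at most $V-F_*$. By induction the speed never exceeds $V$, and the $\w^j$ are bounded. The paths $\xi$ that define $\g^j$ stay within $O(h)$ of $\x^j$, so $\g^j=\g(\x^j,t_j)+O(h^{\min(s,1)})$. This gives (a).

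Let $\nabla$ denote the backward difference in $j$, and set $\dd^j=h\nabla^{k-1}\g^{j-1}$. For $j\ge L+k$, Eqs.~(\ref{control}) and (\ref{gerr}) give
\begin{align}
\w^j&=\nabla^k\g^j+\bm\chi^j+O(h^{m-\kappa})\nonumber\\
&=\frac{\dd^{j+1}-\dd^j}{h}+\bm\chi^j+O(h^{m-\kappa}).\label{shape}
\end{align}
The sequence $\g^j$ depends on the controlled state, so we must show that its differences are small. Let $w_j=\max_{j-k\le i\le j}\|\w^i\|$, and let $\z(t)$ be the unforced solution of the original system with $\z(t_{j-k})=\x^{j-k}$. Then $\|\x^i-\z(t_i)\|\le Chw_j$ for $j-k\le i\le j+1$. Consequently, for $j-k\le i\le j$,
\begin{align*}
\g^i=\Gamma(\z(t_i),\z(t_i+h),t_i)+O(hw_j).
\end{align*}
The function $t\mapsto\Gamma(\z(t),\z(t+h),t)$ is bounded in $C^s$ uniformly in $h$, because $\bar\F$ has bounded derivatives and $t\mapsto\p(t+h\,\cdot)$ is a $C^s$ curve in $C([0,1])$. Its differences of order $k-1\ge\lceil s\rceil$ are thus $O(h^s)$, and
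\begin{align}
\|\dd^j\|+\|\dd^{j+1}\|\le C(h^{1+s}+h^2w_j).\label{dbound}
\end{align}
Substitution in Eq.~(\ref{shape}) gives
\begin{align*}
\|\w^j\|\le C(h^s+h^{m-\kappa}+\sigma)+Chw_j.
\end{align*}
Starting from $w_j\le C$ and applying this inequality $k$ times, we find $w_j\le C(h^s+h^{m-\kappa}+\sigma)$ for $j\ge j_0$.

Now put $\y^j=\x^j-\dd^j$ and $\e^j=\Psi(\y^j,\y^{j+1})$. By the definition of $\Psi$, the $\y^j$ are samples of an exact solution of Eq.~(\ref{weak}) with the piecewise constant force $\e^j$. Since $\bar\F$ is Lipschitz,
\begin{align*}
\e^j=\w^j-\frac{\dd^{j+1}-\dd^j}{h}+O(\|\dd^j\|+\|\dd^{j+1}\|).
\end{align*}
Equations~(\ref{shape}) and (\ref{dbound}) then give, for $j\ge j_0$,
\begin{align}
\|\dd^j\|+\|\dd^{j+1}\|+\|\e^j-\bm\chi^j\|\le C(E+h^2\sigma).\label{shadow}
\end{align}
Before step $j_0$ the state moves by only $O(Lh)$, and afterwards $\|\e^j\|\le\sigma_0$. Hence $\y^j$ stays in $U$ and $\x^j$ never leaves $B_R$. This proves (b).

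For (c), choose $C_1$ so that the right-hand side of Eq.~(\ref{shadow}) is at most $\sigma/16$. Then $\limsup\dist(\x^j,\mathcal A)\le\Omega(2\sigma)+\sigma$. It remains to show that the orbit keeps returning near each $\z\in\mathcal A$.

Let $\Phi$ be the unforced time-$h$ map. Every point of $U$ can be joined to $\z$ by a finite chain with $\|\z_{i+1}-\Phi(\z_i)\|<\sigma h/16$. To build one, follow $\Phi$ until close to $\mathcal A$ and jump onto the orbit whose $\omega$-limit set is $\mathcal A$. Then follow that orbit, with a time step slightly different from $h$, to a late passage close to $\z$. The inequalities are strict and $U$ is compact, so the length of the chains can be bounded uniformly over their starting points.

Suppose that $\|\y^j-\z_i\|\le\sigma h/4$. The function $\Psi$ has Lipschitz constant at most $2/h$ in each argument, and $\Psi(\z_i,\Phi(\z_i))=0$. The force $\f_*=\Psi(\y^j,\z_{i+1})$, which is determined by the past, therefore has norm at most $5\sigma/8$. With conditional probability $16^{-D}$, the dither $\bm\chi^j$ lies within $\sigma/16$ of $\f_*$. In that case $\|\e^j-\f_*\|\le\sigma/8$, and so $\|\y^{j+1}-\z_{i+1}\|\le\sigma h/4$.

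From any time, then, the orbit follows a whole chain with a conditional probability that is bounded below. By the conditional Borel--Cantelli lemma, $\liminf\|\x^j-\z\|\le\sigma$ almost surely. Applying this to a countable dense subset of $\mathcal A$ proves (c).
\end{proof}

If $\F$ and $\p_0$ are known, part (a) also bounds the error of the parameter inference of Ref.~\cite{source}. At states where $\p\mapsto\F(\x,\p)$ has a Lipschitz left inverse, the inferred parameters obey the bound in (a) multiplied by the Lipschitz constant.

\subsection{Lower bounds for a limit cycle}

To compare Eq.~(\ref{rate}) with what other controllers can achieve, consider
\begin{align}
\dot x&=x-y-x(x^2+y^2),\nonumber\\
\dot y&=x+y-y(x^2+y^2),\label{example}\\
\dot z&=-z+p_1x+p_2,\nonumber
\end{align}
with $\p_0=0$ and $\x(0)=(1,0,0)$. The target is the unit circle in the plane $z=0$. It is exponentially attracting, so Eq.~(\ref{rate}) applies. Also, $H\ge\limsup|z^j|$.

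The scheme of Ref.~\cite{source} applies the force $-\alpha\vv$, where $\tau\dot\vv=\uu-\vv$. We give it a perfect reservoir and discretize it by Euler's method, as in the stability analysis of Ref.~\cite{restrepo}:
\begin{align}
\vv^{j+1}=\vv^j+\frac h\tau(\w^{j-l}-\vv^j),\quad\w^j=\g^j-\alpha\vv^j.\label{old}
\end{align}
Here the loop starts from zero and $l\in\{0,1\}$ is the latency of the reservoir.

\begin{theorem}\label{thm3}
For the system (\ref{example}) and small $h$:

(a) If $\p=(1,0)$, then $H\ge h/3$ for all $\alpha\ge0$ and $\tau>0$ for which Eq.~(\ref{old}) is asymptotically stable.

(b) Consider any controller, possibly randomized and with knowledge of $\F$, whose action on a step depends on the drift only through the samples already taken. Then $H\ge ch^{1+s}$ almost surely for some drift with $C^s$ norm at most one.

(c) If $p_1=0$ and $dp_2=-p_2\,dt+\eta\,dW_t$, every such controller has $\mathbb{E}|z^j|^2\ge\eta^2h^3/4$ for all $j\ge1$.
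\end{theorem}

\begin{proof}
(a) The first two components of the control remain zero, so $x=\cos t$. The third component of $\g^j$ is a weighted average of $\cos t$ over the step, and hence a sampled sinusoid of amplitude $1+o(1)$. Put $a=h/\tau$ and $b=\alpha h/\tau$. The characteristic equation of Eq.~(\ref{old}) is $\mu^l(\mu-1+a)+b=0$, so stability requires $b<2$. With $X=e^{ih}-1+a$ we have $|X|\ge\sin h$, and the steady-state gain from $\g$ to $\w$ is
\begin{align*}
\frac{|X|}{|X+be^{-ilh}|}\ge\frac{|X|}{|X|+2}\ge\frac{\sin h}{\sin h+2}.
\end{align*}
Finally, $z^{j+1}=e^{-h}z^j+(1-e^{-h})w_z^j$, whose gain at this frequency tends to $1/\sqrt2$. Thus $\limsup|z^j|\ge(1-o(1))h/(2\sqrt2)$, uniformly in $\alpha$ and $\tau$.

(b) Take $p_1=0$. On step $j$ take $p_2=\pm h^s\psi((t-t_j)/h)$, where $\psi\ge0$ is a fixed smooth bump supported in $(0,1)$ and the signs are independent and fair. The $C^s$ norm is at most one if $\psi$ is small enough. Then $z^{j+1}$ is a quantity independent of the $j$th sign, plus or minus a number of size at least $ch^{1+s}$. So $|z^{j+1}|\ge ch^{1+s}$ with conditional probability at least $1/2$, and this happens infinitely often almost surely. Fubini's theorem supplies a fixed sequence of signs with the same property.

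(c) Condition on the past and on the control applied during the step. The new noise gives $z^{j+1}$ the variance $\eta^2\int_0^ht^2e^{-2t}dt\ge\eta^2h^3/4$.
\end{proof}

Part (b) shows that the exponent in Eq.~(\ref{rate}) is optimal, even among controllers that know the equations. Part (a) shows that no choice of gain and timescale takes delayed feedback beyond first order, in a situation where Eq.~(\ref{control}) reaches every order.

\subsection{The Lorenz and Sprott--Linz systems}

The three systems simulated in Ref.~\cite{source} are polynomial. The Lorenz 63 and Lorenz 96 systems have bounded solutions under any bounded forcing, so Theorem~\ref{thm1} applies to them with levels of any amplitude. For the Sprott--Linz system it applies with small levels whenever the target is asymptotically stable. In three dimensions, four levels give an identification error of at most $\Delta t^{1-\kappa}$, and ten levels give $\Delta t^{2-\kappa}$.

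Consider the Lorenz 63 attractor~\cite{tucker} with Ornstein--Uhlenbeck parameters. On any finite time interval, the parameter paths are almost surely of class $C^s$ for every $s<1/2$. Use ten levels and the control
\begin{align}
\vv^j=2\hat\g^{j-1}-\hat\g^{j-2}.
\end{align}
Theorem~\ref{thm2}(b) then holds on that interval with $E=O(\Delta t^{3/2-\kappa})$ for every $\kappa>0$, with constants that depend on the H\"older norm of the path. Theorem~\ref{thm3}(c) shows that the exponent $3/2$ cannot be exceeded in general for this kind of drift.

\section{Discussion}\label{sec4}

We have shown that dynamics tuning can be carried out with a guarantee, and at the best possible order in the time step, from a single forced trajectory. The proof also answers the generalization question of Ref.~\cite{source} for randomly switched training functions. The reservoir has to compute only the function $\Psi$ of two consecutive states, and this function does not depend on how the perturbation arose. Because the memory of the reservoir is short, even a large force displaces its inputs only slightly. Its error is therefore nearly a polynomial of low degree in the force, which a few levels determine. Analyticity then extends the accuracy to states that training never visited. The count of $D+1$ levels agrees with the observation in Ref.~\cite{restrepo} that three values suffice for a planar disturbance.

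The results have several limitations. First, they are asymptotic. The reservoir size and training length are polynomial in $1/\Delta t$, but the exponents are large, and we make no claim about $M=200$ or about normalization by the spectral radius. We have not tested the scheme numerically. Second, like Ref.~\cite{source}, we assume that the whole state is measured without noise and can be forced. High orders will be sensitive to measurement noise, which $\Psi$ amplifies by a factor of order $1/\Delta t$. Third, our proof of Theorem~\ref{thm1} requires $\F_0$ to be entire, although Theorem~\ref{thm2} holds for any smooth system and any estimator that satisfies Eq.~(\ref{uniform}).

Finally, for chaotic targets we control the attractor as a set, and not its invariant measure or Lyapunov exponents. Theorem~\ref{thm2}(b) reduces the question about the invariant measure to the response of the original system to a force of size $O(E+\sigma)$, which is a natural starting point for further work.

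\end{document}
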